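# Win or Learn Fast Beyond Two Actions: Negative Regret and Convergence of GIGA-WoLF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowling (2004) introduced the no-regret algorithm GIGA-WoLF and proved its convergence in a restricted two-action setting. He proposed it as a candidate for *negative non-convergence regret*: a learner should either converge or outperform every fixed strategy. We settle this question for average regret. Taken literally, the property fails, even in self-play. It holds in every finite game, with any number of players, once convergence is measured by the best-response gap. With the original step size $1/\sqrt t$, each player's regret is at most $C\sqrt T-cT\gamma^3$, where $\gamma$ is that player's root-mean-square gap. In two-player games, play is therefore near equilibrium in most rounds, or else its empirical distribution is a strong coarse correlated equilibrium, without any tuning to a target accuracy. We also show that GIGA-WoLF satisfies the variation bound usually associated with optimistic methods. Its iterates converge to a single Nash equilibrium in every two-player zero-sum game, and to the equilibrium set in every harmonic game.

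## 1. Introduction

An agent that learns alongside other agents can be judged by whether its behavior settles down, or by whether it earns as much as the best fixed strategy in hindsight. These criteria often disagree. Projected gradient ascent has no regret [20], yet it cycles in Matching Pennies [18], and regularized learning cycles in general zero-sum games with an interior equilibrium [15].

An early remedy was the "win or learn fast" (WoLF) principle of Bowling and Veloso [6]. Their algorithm converges in games with two players and two actions, but it requires knowledge of an equilibrium. Bowling [5] removed this requirement with GIGA-WoLF, which compares the current strategy with a slowly moving baseline. He proved that it has no regret, and that it converges against gradient ascent in two-player, two-action games with infinitesimal steps. His evidence for self-play was experimental; see also the account in [1].

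In Shapley's game, Bowling observed that the algorithm does not converge but earns *more* than every fixed strategy. This led him to the criterion of *negative non-convergence regret* (NNR): an algorithm should have no regret, and should either converge or achieve negative regret. He put forward GIGA-WoLF as a candidate. To our knowledge, the following question has remained open:

> *Does GIGA-WoLF have negative regret whenever it fails to converge, and in which games does it converge in self-play?*

Later work has concentrated on optimistic methods [9, 16, 17, 19]. These converge in monotone games [7, 11] and in harmonic games [13], and specially designed dynamics now achieve constant regret in all finite games [14]. A constant upper bound, however, does not say when regret is negative.

The closest result to NNR is due to Anagnostides, Farina, Panageas and Sandholm [3]. They fix an accuracy $\varepsilon$ and let both players of a bimatrix game run optimistic mirror descent with a constant step $O(\varepsilon^2)$. Then either some iterate is an $\varepsilon$-Nash equilibrium, or both regrets decrease linearly. Their step depends on $\varepsilon$, a constant step gives no $o(T)$ guarantee against an adversary, and their argument is specific to two players.

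Our contributions are as follows.

1. We prove that GIGA-WoLF has NNR in every finite game, with convergence measured by the best-response gap (Theorem 1). The guarantee holds for each player separately and for all accuracies at once. It uses the same step size that guarantees $O(\sqrt T)$ regret against an adversary. For two players, it yields the dichotomy of [3] without tuning, and with "most iterates" in place of "some iterate" (Corollary 1).
2. We show that the literal version of NNR, which requires the strategies themselves to converge, is false in self-play (Theorem 2).
3. We extend the convergence theory of GIGA-WoLF to arbitrary numbers of actions and to discrete time.
   - The algorithm satisfies the "regret bounded by variation in utilities" (RVU) inequality of [19] (Theorem 3).
   - It converges in self-play in zero-sum, zero-sum polymatrix and harmonic games. With a small constant step, it also has bounded regret in these games (Theorem 4).

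## 2. Preliminaries

### 2.1. Finite games

Each player $i\in\{1,\dots,N\}$ has a finite action set, a simplex $\mathcal X_i$ of mixed strategies, and a multilinear payoff $u_i$ on $\mathcal X=\prod_i\mathcal X_i$. Let $v_i(x)$ be the vector of payoffs of $i$'s actions against $x_{-i}$, so that $u_i(x)=\langle v_i(x),x_i\rangle$. All norms are Euclidean, and $L$ is a Lipschitz constant of $v=(v_1,\dots,v_N)$ on $\mathcal X$.

The *best-response gap* of player $i$ is
$$\operatorname{gap}_i(x)=\max_{p\in\mathcal X_i}\langle v_i(x),p-x_i\rangle .$$
It is Lipschitz in $x$, and $x$ is a Nash equilibrium exactly when all gaps vanish. For a sequence of play $x_1,x_2,\dots$, put
$$\operatorname{Reg}_i(T)=\max_{p\in\mathcal X_i}\sum_{t=1}^T\langle v_i(x_t),p-x_{i,t}\rangle,\qquad
\gamma_i(T)=\Big(\frac1T\sum_{t=1}^T\operatorname{gap}_i(x_t)^2\Big)^{1/2}.$$
Following [3], the empirical distribution $T^{-1}\sum_{t\le T}\bigotimes_i x_{i,t}$ is an *$\varepsilon$-strong coarse correlated equilibrium* if $\operatorname{Reg}_i(T)\le-\varepsilon T$ for every $i$.

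### 2.2. Weighted Minty games

**Definition 1.** A game is *weighted Minty* if there are weights $m_i>0$ and a profile $q\in\mathcal X$ such that
$$\sum_i m_i\langle v_i(x),q_i-x_i\rangle\ge0\qquad\text{for all }x\in\mathcal X.\tag{1}$$
It is *weighted monotone* if there are weights $m_i>0$ such that $\sum_i m_i\langle v_i(x)-v_i(x'),x_i-x_i'\rangle\le0$ for all $x,x'\in\mathcal X$.

In a weighted monotone game, every Nash equilibrium $q$ satisfies (1). Two-player zero-sum games and zero-sum polymatrix games are monotone with unit weights. Harmonic games [2, 8] need not be monotone. However, Legacci et al. [13, Appendix A] show that they are exactly the games in which (1) holds with equality for some weights and some fully mixed $q$.

### 2.3. The GIGA-WoLF algorithm

We drop the player index. The learner maintains a strategy $x_t$ and a baseline $z_t$, both initialized arbitrarily. After playing $x_t$ and observing a payoff vector $r_t$, it computes
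$$\begin{aligned}
y_{t+1}&=\Pi(x_t+\eta_tr_t),\qquad z_{t+1}=\Pi(z_t+\eta_tr_t/3),\\
x_{t+1}&=y_{t+1}+\delta_{t+1}(z_{t+1}-y_{t+1}),\qquad
\delta_{t+1}=\min\Big\{1,\frac{\|z_{t+1}-z_t\|}{\|z_{t+1}-y_{t+1}\|}\Big\}.
\end{aligned}\tag{GW}$$
Here $\Pi$ is the Euclidean projection onto the simplex, and $\delta_{t+1}=1$ if the denominator vanishes. Thus the learner takes a gradient step and then moves toward the baseline, by at most the distance the baseline has just traveled.

In a game, player $i$ observes $r_t=v_i(x_t)$. *Self-play* means that all players use (GW) with the same step sizes. With $\eta_t=1/\sqrt t$, the regret of (GW) is $O(\sqrt T)$ against every bounded payoff sequence [5].

Throughout, "negative regret" refers to the average regret $\operatorname{Reg}_i(T)/T$, the quantity in terms of which the no-regret property is defined.

## 3. Regret analysis: Negative regret without convergence

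We say that the opponents of player $i$ are *gradual* if $\|x_{-i,t+1}-x_{-i,t}\|\le\Lambda/\sqrt t$ for some $\Lambda$ and all $t$. This holds if they use (GW), gradient ascent or exponential weights with steps $O(1/\sqrt t)$. In particular, it holds in self-play with such steps.

**Theorem 1.** *In any finite game, let player $i$ use (GW) with $\eta_t=\eta/\sqrt t$, $\eta>0$, against gradual opponents.*

*(a) There are $C,c>0$, depending only on the game, $\eta$ and $\Lambda$, such that for every $T$,*
$$\operatorname{Reg}_i(T)\le C\sqrt T-c\,T\gamma_i(T)^3.$$

*(b) Either $\operatorname{gap}_i(x_t)\to0$, or the step-weighted regret*
$$\widetilde{\operatorname{Reg}}_i(T)=\max_{p\in\mathcal X_i}\sum_{t\le T}\eta_t\langle v_i(x_t),p-x_{i,t}\rangle$$
*tends to $-\infty$.*

By part (a), either $\gamma_i(T)\to0$ or $\liminf\operatorname{Reg}_i(T)/T<0$. If $\gamma_i(T)$ stays bounded away from zero, then $\limsup\operatorname{Reg}_i(T)/T<0$. Part (b) is a version of this alternative that concerns the last iterate.

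Some restriction on the opponents is necessary for any algorithm. Against independent fair coin tosses in Matching Pennies, the martingale law of large numbers shows that the average regret tends to zero while the average gap does not.

With two players, a large gap for either one makes both regrets negative.

**Corollary 1.** *Consider self-play with $\eta_t=\eta/\sqrt t$ in a two-player game, and let $\gamma(T)=\max_i\gamma_i(T)$. There are $C,c>0$ such that, for both players and all $T$,*
$$\operatorname{Reg}_i(T)\le C\sqrt T-c\,T\gamma(T)^6.$$
*Hence, for every $\varepsilon>0$ and $T\ge(2C/c)^2\varepsilon^{-12}$, either $\gamma(T)\le\varepsilon$ or the empirical distribution is a $(c\varepsilon^6/2)$-strong coarse correlated equilibrium.*

With more players, one must argue player by player as in Theorem 1. A player whose payoff is constant has zero regret however the others behave.

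It remains to ask whether the strategies themselves must converge when the average regret vanishes. They need not.

**Theorem 2.** *There is a six-player game with two actions per player, and an initialization with $z_1=x_1$, for which self-play with $\eta_t=1/\sqrt t$ has the following property. Some player $i$ satisfies $\operatorname{Reg}_i(T)/T\to0$, although $x_{i,t}$ does not converge.*

In the example, three players play a version of Jordan's game [12], and three others drive its stakes slowly to zero. Theorem 1 and Corollary 1 are proved in Appendix B, and Theorem 2 in Appendix D.

## 4. Convergence analysis: Damping through the baseline

### 4.1. Variation bound and convergence

The update (GW) makes no prediction of the next payoff vector. Nevertheless, it satisfies the inequality on which the analysis of optimistic methods rests.

**Theorem 3.** *There is an absolute constant $C_*$ such that (GW) with constant step $\eta$ satisfies, for every payoff sequence and with $r_0=0$,*
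$$\operatorname{Reg}(T)\le\frac{9}{2\eta}+C_*\eta\sum_{t=1}^T\|r_t-r_{t-1}\|^2-\frac1\eta\sum_{t=1}^T\|x_{t+1}-x_t\|^2 .$$

**Theorem 4.** *Consider self-play in a weighted Minty game, with $\chi=\max_i m_i/\min_i m_i$. Suppose that either*

1. *$\eta_t=\eta/\sqrt t$, with any $\eta>0$; or*
2. *$\eta_t=\eta$, with $2C_*\chi\eta^2L^2\le1$.*

*Then $x_t$ converges to the set of Nash equilibria. In case 1, $\gamma_i(T)=O(T^{-1/6})$. In case 2, $\gamma_i(T)=O(T^{-1/2})$ and $\sup_T\operatorname{Reg}_i(T)<\infty$ for every $i$. If the game is weighted monotone, then in both cases $x_t$ converges to a single equilibrium.*

Convergence in these classes was already known for optimistic methods [11, 13], with faster rates in monotone games [7]. Theorem 4 establishes it for Bowling's unmodified algorithm, including his original step size. The proof is in Appendix C.

### 4.2. Outline of the analysis

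We use the energy
$$E_t(p)=\tfrac32\|z_t-p\|^2+\tfrac34\|x_t-z_t\|^2.$$
The move toward the baseline dissipates this energy by an amount proportional to $\|z_{t+1}-z_t\|\,\|x_{t+1}-z_{t+1}\|$. This product can be of first order in the step size, which is why the average regret can stay negative as the step vanishes.

The main difficulty is that the product is zero when strategy and baseline coincide. We show that they cannot stay close while the baseline moves under a nearly constant gradient, whatever the constraints (Lemma 2). This gives an inequality that bounds movement by dissipation and gradient variation at every time scale $K$ (Proposition 1). Taking $K$ constant gives Theorem 3, and taking $K$ of order $\sqrt t$ gives Theorem 1.

For Theorem 4, we add the players' inequalities with the weights $m_i$ and use (1) to conclude that the dissipation is summable. This step follows the analysis of optimistic methods in [4, 11, 13].

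## 5. Concluding remarks

GIGA-WoLF has negative non-convergence regret when convergence means asymptotically best responding, and it does not when convergence means having a limit strategy.

Our results assume exact payoff vectors, and we make no claim for sampled payoffs. The absolute constants are very large and have not been optimized. This restricts the step size in case 2 of Theorem 4, but not in the results for $\eta/\sqrt t$. We do not know whether the exponents $3$ and $6$ are sharp, or whether play converges to a single point in every harmonic game.

## Appendix A. Basic properties of GIGA-WoLF

Here the learner acts on any nonempty compact convex set $X$ of diameter $\Omega$, and $g_t=\eta_tr_t$ is an arbitrary sequence. For $t\le0$ we set $g_t=0$, $x_t=x_1$ and $z_t=z_1$. Then (GW) holds at all integer times.

### A.1. Preliminary definitions

Write
$$a_t=z_{t+1}-z_t,\qquad b_t=y_{t+1}-x_t,\qquad e_t=x_t-z_t,\qquad f_t=y_{t+1}-z_{t+1}=e_t+b_t-a_t.$$
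By the definition of $\delta_{t+1}$,
$$e_{t+1}=(1-\delta_{t+1})f_t,\qquad \|e_{t+1}\|=(\|f_t\|-\|a_t\|)_+,\qquad \|x_{t+1}-y_{t+1}\|=\delta_{t+1}\|f_t\|\le\|a_t\|.\tag{A.1}$$
The two projections give, for all $p\in X$,
$$\langle g_t-b_t,p-y_{t+1}\rangle\le0,\qquad\langle g_t-3a_t,p-z_{t+1}\rangle\le0.\tag{A.2}$$
Define
$$\nu_t=-\langle g_t-3a_t,f_t\rangle,\qquad D_t=\|a_t\|\|e_{t+1}\|+\nu_t,\qquad Q_t=\langle g_t,b_t\rangle+\|a_t\|^2.$$
We call $D_t$ the *dissipation*. Both $D_t$ and $Q_t$ vanish for $t\le0$. Suitable choices of $p$ in (A.2) give
$$\nu_t\ge0,\qquad \langle b_t,f_t\rangle\le\langle g_t,f_t\rangle\le3\langle a_t,f_t\rangle,\qquad \langle g_t,b_t\rangle\ge\|b_t\|^2,\qquad\langle g_t,a_t\rangle\ge3\|a_t\|^2.\tag{A.3}$$
In particular, $\|b_t\|\le\|g_t\|$ and $\|a_t\|\le\|g_t\|/3$, and
$$\|a_t\|^2+\|b_t\|^2\le Q_t\le2\|g_t\|^2,\qquad\|x_{t+1}-x_t\|\le\|a_t\|+\|b_t\|\le\sqrt{2Q_t}.\tag{A.4}$$

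### A.2. Basic lemmas

**Lemma 1.** *For all $t$ and all $p\in X$:*

- *(a) $\langle g_t,p-x_t\rangle\le E_t(p)-E_{t+1}(p)-D_t/2+Q_t$.*
- *(b) $\|f_t\|\le\|e_t\|+2\|a_t\|$ and $\|e_{t+1}\|\le\|e_t\|+\|a_t\|$.*
- *(c) $\|a_t\|\le\|a_{t-1}\|+\|g_t-g_{t-1}\|/3$.*
- *(d) $\langle g_t,p-x_{t+1}\rangle\le\nu_t+3\|a_t\|\|p-x_{t+1}\|$.*
- *(e) $\langle g_t,b_t\rangle\le\langle g_t,x_{t+1}-x_t\rangle+3\|a_t\|^2$.*
- *(f) $\langle g_t,p-x_t\rangle\le(\Omega+\|g_t\|)\sqrt{Q_t}$.*

*Proof.* (a) Decompose
$$\langle g_t,p-x_t\rangle=\langle g_t,p-z_{t+1}\rangle-\langle g_t,f_t\rangle+\langle g_t,b_t\rangle.$$
By (A.2), the first term is at most
$$3\langle a_t,p-z_{t+1}\rangle\le\tfrac32\big(\|z_t-p\|^2-\|z_{t+1}-p\|^2\big).$$
The last term is at most $Q_t$. For the middle term, (A.3) and the definition of $\nu_t$ give
$$\langle g_t,f_t\rangle=\tfrac32\langle g_t,f_t\rangle-\tfrac12\big(3\langle a_t,f_t\rangle-\nu_t\big)
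\ge\tfrac32\langle f_t-e_t,f_t\rangle+\tfrac12\nu_t
\ge\tfrac34\big(\|f_t\|^2-\|e_t\|^2\big)+\tfrac12\nu_t.$$
Finally, (A.1) gives $\|f_t\|^2\ge\|e_{t+1}\|^2+2\|a_t\|\|e_{t+1}\|$. Combining these bounds proves (a).

(b) By (A.3), $\|f_t\|^2=\langle e_t+b_t-a_t,f_t\rangle\le\langle e_t+2a_t,f_t\rangle$. This gives the first bound, and (A.1) gives the second.

(c) The map $\Pi$ is nonexpansive, and $a_t=\Pi(z_t+g_t/3)-\Pi(z_{t-1}+g_{t-1}/3)$.

(d) By (A.1) and (A.2),
$$\langle g_t-3a_t,p-x_{t+1}\rangle=\langle g_t-3a_t,p-z_{t+1}\rangle+(1-\delta_{t+1})\nu_t\le\nu_t.$$

(e) We have $b_t=x_{t+1}-x_t+\delta_{t+1}f_t$. By (A.1) and (A.3), $\delta_{t+1}\langle g_t,f_t\rangle\le3\|a_t\|^2$.

(f) By (A.2), $\langle g_t,p-x_t\rangle\le\langle b_t,p-y_{t+1}\rangle+\langle g_t,b_t\rangle\le(\Omega+\|g_t\|)\|b_t\|$. ∎

For $s\le t$, let $W(s,t)=\sum_{j=s+1}^t\|g_j-g_{j-1}\|$. The next lemma is the key step.

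**Lemma 2 (separation).** *Let $C_1=2\cdot8400^2$. For all integers $t$ and $K\ge1$,*
$$\|a_t\|^2\le\frac{C_1}{K^2}\sum_{j=t-K+1}^t\big(D_j+\|a_j\|^2\big)+100\,W(t-K,t)^2.$$

*Proof.* Put $W=W(t-K,t)$. We may assume that $\|a_t\|>10W$.

*Step 1: An interval of nearly constant speed.* Choose $n\in\{1,\dots,K\}$ to maximize $n\|a_{t-K+n}\|$. Set $t'=t-K+n$ and $s=\|a_{t'}\|$. Then $ns\ge K\|a_t\|$, and hence $s\ge\|a_t\|>10W$. It suffices to show that the sum in the statement is at least $(ns)^2/C_1$.

Let $k=\lfloor n/4200\rfloor$. If $k=0$, the term $\|a_{t'}\|^2$ is already large enough. Otherwise $k\ge n/8400$, and it suffices to show that the sum of the $D_j$ is at least $k^2s^2/2$.

Put $h=t'-200k$. For $h\le j\le t'$ we have $j-(t-K)\ge20n/21$. Lemma 1(c) and the maximality of $n$ therefore give
$$\tfrac{29}{30}s\le\|a_j\|\le1.05\,s,\qquad 3\|a_j\|-W\ge2.8\,s\qquad(h\le j\le t').\tag{A.5}$$
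If $\|e_j\|>ks$ for all $j=h+1,\dots,h+k$, then $\sum_{j=h}^{h+k-1}D_j\ge\frac{29}{30}k^2s^2$, and we are done. So assume that $\|e_{j_0}\|\le ks$ for some $j_0$ in this range.

*Step 2: The strategy outruns the baseline.* Use the target $p=z_{t'+1}$. Fix $j$ with $j_0\le j<j_0+5k$, and let $\ell=\sum_{l=j+1}^{t'}\|a_l\|$. By Lemma 1(b) and (A.5),
$$\|f_j\|\le ks+1.05(5k+1)s\le7.3\,ks,\qquad \ell\ge194k\cdot\tfrac{29}{30}s\ge20\|f_j\|.$$
Now $p-y_{j+1}=\sum_{l=j+1}^{t'}a_l-f_j$, so $\|p-y_{j+1}\|\le1.05\,\ell$. Moreover, by (A.3) and (A.5),
$$\langle g_j,p-y_{j+1}\rangle\ge\sum_{l=j+1}^{t'}(3\|a_l\|-W)\|a_l\|-3\|a_j\|\|f_j\|\ge2.64\,s\ell.$$
Thus $p\ne y_{j+1}$. If $w$ is the unit vector along $p-y_{j+1}$, then (A.2) gives $\langle b_j,w\rangle\ge\langle g_j,w\rangle\ge2.5\,s$. Using (A.1), we obtain
$$\|p-x_j\|\ge\langle p-y_{j+1}+b_j,w\rangle\ge\|p-y_{j+1}\|+2.5\,s\ge\|p-x_{j+1}\|+1.45\,s.$$
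The baseline moves by at most $1.05\,s$. Hence $\psi_j=\|p-z_j\|-\|p-x_j\|$ satisfies $\psi_{j+1}\ge\psi_j+0.4\,s$.

*Step 3: Dissipation.* We have $|\psi_j|\le\|e_j\|$, so $\psi_{j_0}\ge-ks$. By Step 2, $\|e_j\|\ge0.6\,ks$ for $j_0+4k\le j\le j_0+5k$. Each of these $k+1$ indices has $D_{j-1}\ge0.58\,ks^2$, which completes the proof. ∎

**Lemma 3.** *For all integers $t$ and $1\le n\le K$,*
$$\sum_{j=t+1}^{t+n}Q_j\le2D_t+8\sum_{j=t+1}^{t+n}\|a_j\|^2+36K\|a_t\|^2+4K\,W(t,t+n)^2.$$

*Proof.* All sums run over $t<j\le t+n$. Put $P=\sum\langle g_j,b_j\rangle$, $A=\sum\|a_j\|^2$, $W=W(t,t+n)$ and $\rho=3\|a_t\|+W$. Lemma 1(e), followed by Lemma 1(d) with $p=x_{t+n+1}$, gives
$$\begin{aligned}
P&\le3A+\langle g_t,x_{t+n+1}-x_{t+1}\rangle+W\sum\|x_{j+1}-x_j\|\\
&\le3A+\nu_t+\rho\sum\big(\|a_j\|+\|b_j\|\big)\\
&\le3A+\nu_t+K\rho^2+A/2+P/2.
\end{aligned}$$
Hence $P+A\le2\nu_t+8A+2K\rho^2$. Now use $\nu_t\le D_t$ and $\rho^2\le18\|a_t\|^2+2W^2$. ∎

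### A.3. Interpolation and template inequalities

**Proposition 1.** *Let $C_0=44C_1+2$. For all integers $S<T$ and $K\ge1$,*
$$\sum_{t=S+1}^TQ_t\le\frac{C_0}K\sum_{t=S-2K+1}^T\big(D_t+\|a_t\|^2\big)+C_0K^2\sum_{t=S-2K+1}^T\|g_t-g_{t-1}\|^2.$$

*Proof.* Sum Lemma 3 over $t=S-K+1,\dots,T-1$, with $n=\min\{K,T-t\}$. Each index in $(S,T]$ is covered exactly $K$ times, and no index is covered more often. Apply Cauchy–Schwarz to $W^2$ and divide by $K$ to get
$$\sum_{t=S+1}^TQ_t\le\sum_{t=S-K+1}^T\Big(\frac2KD_t+44\|a_t\|^2+4K^2\|g_t-g_{t-1}\|^2\Big).$$
Summing Lemma 2 in the same way gives
$$\sum_{t=S-K+1}^T\|a_t\|^2\le\sum_{t=S-2K+1}^T\Big(\frac{C_1}K\big(D_t+\|a_t\|^2\big)+100K^2\|g_t-g_{t-1}\|^2\Big).$$
Substitute the second bound into the first. ∎

**Proposition 2.** *Let $C_*=550C_0^3$ and $V_T=\sum_{t=1}^T\|g_t-g_{t-1}\|^2$. For all $p\in X$ and $T\ge1$,*
$$\sum_{t=1}^T\langle g_t,p-x_t\rangle\le\tfrac94\Omega^2+C_*V_T-\sum_{t=1}^T\big(D_t/4+2Q_t\big).\tag{A.6}$$

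*Proof.* Apply Proposition 1 with $S=0$ and $K=13C_0$. Since $\|a_t\|^2\le Q_t$, rearranging gives
$$3\sum_{t\le T}Q_t\le\tfrac14\sum_{t\le T}D_t+C_*V_T.$$
Add this to the sum of Lemma 1(a) over $t\le T$, and use $0\le E_t(p)\le\frac94\Omega^2$. ∎

*Proof of Theorem 3.* On a simplex, $\Omega^2\le2$. Divide (A.6) by $\eta$ and use (A.4). ∎

## Appendix B. Regret analysis

We write $A\lesssim B$ if $A\le CB$ for a constant $C$ that depends only on the game, $\eta$ and $\Lambda$. Unless displayed, the index of the player under consideration is omitted.

The payoff field is bounded and Lipschitz, and the opponents are gradual. Together with Lemma 1(f), this gives, for $t\ge1$,
$$\|g_t\|\lesssim t^{-1/2},\qquad\|g_t-g_{t-1}\|\lesssim t^{-1},\qquad \operatorname{gap}_i(x_t)^2\lesssim tQ_t\lesssim1.\tag{B.1}$$
Define
$$H_i(T)=\frac1T\sum_{t\le T}tQ_t,\qquad\mathcal D(T)=\sum_{t\le T}\sqrt t\,D_t .$$
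Then $\gamma_i(T)^2\lesssim H_i(T)\lesssim1$.

### B.1. Proof of Theorem 1

*Step 1: Regret and dissipation.* Divide Lemma 1(a) by $\eta_t$ and sum. Since $0\le E_t\le9/2$ and $1/\eta_t$ increases, the energy terms contribute at most $9/(2\eta_T)$. By (B.1), $\sum_{t\le T}Q_t/\eta_t\lesssim\sqrt T$. Hence
$$\operatorname{Reg}_i(T)\le C\sqrt T-\mathcal D(T)/(2\eta).\tag{B.2}$$

*Step 2: A lower bound on the dissipation.* Fix $\tau\in(0,1]$. For each power of two $S$ with $64\le S<T$, put $T'=\min\{2S,T\}$ and $K=\lceil\tau\sqrt S\rceil$. Then $2K\le S/2$. Multiplying Proposition 1 by $2S$ and using (B.1), we get
$$\sum_{S<t\le T'}tQ_t\lesssim\frac1\tau\sum_{S/2<t\le T'}\sqrt t\,\big(D_t+\|a_t\|^2\big)+\tau^2S+1.$$
Each $t$ belongs to at most two of the intervals $(S/2,T']$. Also $\sum_{t\le T}\sqrt t\|a_t\|^2\lesssim\sqrt T$, and the first 64 rounds contribute $O(1)$. Summing over $S$ therefore gives
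$$H_i(T)\le C'\Big(\frac{\mathcal D(T)+\sqrt T}{\tau T}+\tau^2\Big)\qquad\text{for every }\tau\in(0,1].$$
Enlarge $C'$ so that $H_i(T)\le2C'$ always holds. If $H_i(T)>0$, take $\tau^2=H_i(T)/(2C')$. This yields
$$TH_i(T)^{3/2}\lesssim\mathcal D(T)+\sqrt T,$$
which is trivially true if $H_i(T)=0$. Combining with (B.2), we obtain, for suitable $C,c>0$,
$$\operatorname{Reg}_i(T)\le C\sqrt T-c\,TH_i(T)^{3/2}.\tag{B.3}$$
This proves part (a).

*Step 3: The last iterate.* By (B.1), $\sup_TV_T<\infty$. Proposition 2 then gives
$$\widetilde{\operatorname{Reg}}_i(T)\le C-\sum_{t\le T}\big(D_t/4+2Q_t\big).\tag{B.4}$$
If the left side does not tend to $-\infty$, then $\sum_t(D_t+Q_t)<\infty$. We show that this forces $\operatorname{gap}_i(x_t)\to0$.

Let $\omega_S=\sum_{t>S/2}(D_t+Q_t)$, so that $\omega_S\to0$. Fix $\tau\in(0,1]$ and take $K=\lfloor\tau\sqrt S\rfloor$ with $S$ large. Proposition 1 with $T=S+K$, together with (B.1), gives
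$$\min_{S<t\le S+K}\operatorname{gap}_i(x_t)^2\lesssim\frac SK\sum_{t=S+1}^{S+K}Q_t\lesssim\frac{S\,\omega_S}{K^2}+\frac{K^2}S.$$
The right side tends to $\tau^2$ as $S\to\infty$. The gap is Lipschitz and the profile moves by $O(t^{-1/2})$ per round, so the gap varies by $O(\tau)$ on $[S,S+K]$. Hence $\limsup_S\operatorname{gap}_i(x_S)\lesssim\tau$. Letting $\tau\to0$ proves part (b). ∎

### B.2. Proof of Corollary 1

Let $j$ be the opponent of $i$, and put $\zeta_t=x_{j,t}+\frac43z_{j,t}$. By Lemma 1(e) and (A.3),
$$Q_{j,t}\le\langle g_{j,t},x_{j,t+1}-x_{j,t}\rangle+4\|a_{j,t}\|^2\le\langle g_{j,t},\zeta_{t+1}-\zeta_t\rangle.$$
Multiply by $t$ and sum by parts. Since $\zeta_t$ and $r_{j,t}$ are bounded,
$$TH_j(T)\lesssim\sqrt T+\sum_{t<T}\sqrt t\,\|r_{j,t+1}-r_{j,t}\|.$$
With two players, $r_{j,t}$ depends only on $x_{i,t}$. Thus (A.4) gives $\|r_{j,t+1}-r_{j,t}\|\lesssim\sqrt{Q_{i,t}}$, and Cauchy–Schwarz gives
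$$H_j(T)\lesssim T^{-1/2}+H_i(T)^{1/2}.$$
As $H_i$ is bounded, it follows that
$$\gamma(T)^6\lesssim H_i(T)^3+H_j(T)^3\lesssim T^{-3/2}+H_i(T)^{3/2}.$$
Substituting into (B.3) proves the regret bound. The last assertion follows because $C/\sqrt T\le c\varepsilon^6/2$ for the stated values of $T$. ∎

## Appendix C. Convergence analysis

We use repeatedly that a sequence converges if it is bounded below and the positive parts of its increments are summable.

### C.1. A lemma on the simplex

**Lemma 4.** *Let $X$ be the simplex in $\mathbb R^d$. If $\sum_t(\|a_t\|+\nu_t)<\infty$ and $b_t\to0$, then $x_t$ converges.*

*Proof.* Define
$$\lambda_{t,\alpha}=\max_\beta(g_t-3a_t)_\beta-(g_t-3a_t)_\alpha\ge0.$$
By (A.2), $\langle\lambda_t,z_{t+1}\rangle=0$, so $\nu_t=\langle\lambda_t,y_{t+1}\rangle$. Projection onto the simplex adds a common constant to all coordinates and takes positive parts. We can therefore write
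$$y_{t+1,\alpha}=\big(x_{t,\alpha}+3a_{t,\alpha}-3\|a_t\|-\lambda_{t,\alpha}+\theta_t\big)_+$$
for some scalar $\theta_t$. We have $\theta_t\ge0$, since otherwise these coordinates would sum to less than one. By (A.1),
$$x_{t+1,\alpha}\le x_{t,\alpha}+\theta_t+\|a_t\|\qquad\text{for every }\alpha.\tag{C.1}$$

Let $M_t=\max_\alpha x_{t,\alpha}\ge1/d$, and let $\alpha$ attain this maximum. For large $t$ we have $y_{t+1,\alpha}\ge1/(2d)$, and hence $\lambda_{t,\alpha}\le2d\nu_t$. It follows that
$$M_{t+1}\ge y_{t+1,\alpha}-\|a_t\|\ge M_t+\theta_t-7\|a_t\|-2d\nu_t.$$
Since $M_t\le1$, the series $\sum_t\theta_t$ converges. By (C.1), every coordinate of $x_t$ converges. ∎

### C.2. Proof of Theorem 4

*Step 1: Summability with decreasing steps.* By (1), $\sum_im_i\widetilde{\operatorname{Reg}}_i(T)\ge0$. Combining this with (B.4) gives
$$\sum_t\big(D_{i,t}+Q_{i,t}\big)<\infty\qquad\text{for every }i.\tag{C.2}$$
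Step 3 of Appendix B.1 then shows that all gaps tend to zero. Likewise $\sum_im_i\operatorname{Reg}_i(T)\ge0$, so Theorem 1(a) gives $\gamma_i(T)=O(T^{-1/6})$.

*Step 2: Summability with constant steps.* By (A.4) and the Lipschitz continuity of $v$,
$$\sum_im_iV_{i,T}\le\eta^2\|v(x_1)\|^2\max_im_i+2\chi\eta^2L^2\sum_im_i\sum_{t\le T}Q_{i,t}.\tag{C.3}$$
Apply (A.6) to player $i$ with $p=q_i$, multiply by $m_i$, and sum over $i$. The left side is nonnegative by (1). Using (C.3) and $2C_*\chi\eta^2L^2\le1$, we find that
$$\sum_im_i\sum_{t\le T}\big(D_{i,t}/4+Q_{i,t}\big)$$
is bounded in $T$. Thus (C.2) holds again.

By (C.3), each $V_{i,T}$ is bounded, so Theorem 3 bounds each player's regret. By Lemma 1(f), $\sum_t\operatorname{gap}_i(x_t)^2<\infty$. Hence the gaps tend to zero and $\gamma_i(T)=O(T^{-1/2})$.

In both cases, continuity of the gaps shows that every limit point of $x_t$ is a Nash equilibrium. By compactness, $x_t$ converges to the equilibrium set.

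*Step 3: Players who stay away from their baseline.* Lemma 1(b) gives
$$\|e_{i,t+1}\|^2-\|e_{i,t}\|^2\le2\|e_{i,t+1}\|\big(\|e_{i,t+1}\|-\|e_{i,t}\|\big)\le2D_{i,t}.$$
By (C.2), $\|e_{i,t}\|$ converges for every $i$. Let $J$ be the set of players for whom the limit is zero.

If $i\notin J$, then $\|a_{i,t}\|\|e_{i,t+1}\|\le D_{i,t}$ implies $\sum_t\|a_{i,t}\|<\infty$, so $z_{i,t}$ converges. Moreover, (C.2) gives $\sum_t\nu_{i,t}<\infty$ and $b_{i,t}\to0$. By Lemma 4, $x_{i,t}$ converges too.

*Step 4: The remaining players.* Suppose that the game is weighted monotone, with weights $m_i$, and let $p$ be a limit point of $x_t$. It is an equilibrium, so it satisfies (1) with these weights. Lemma 1(a) then gives
$$\sum_im_iE_{i,t+1}(p_i)\le\sum_im_iE_{i,t}(p_i)+\sum_im_iQ_{i,t}.$$
By (C.2), the weighted energy converges. Removing the terms that converge by Step 3, we conclude that $\sum_{i\in J}m_i\|z_{i,t}-p_i\|^2$ converges.

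For $i\in J$ we have $x_{i,t}-z_{i,t}\to0$. The last sum therefore tends to zero along a subsequence on which $x_t\to p$, so its limit is zero. Thus $x_{i,t}\to p_i$ for $i\in J$, and $x_t\to p$ by Step 3. ∎

## Appendix D. Proof of Theorem 2

Each player chooses $\alpha_i\in\{0,1\}$. The payoffs are
$$u_i=-\alpha_4\big(\alpha_i-\tfrac12\big)\big(\alpha_{i-1}-\tfrac12\big)\quad(i=1,2,3),\qquad u_4=u_5=u_6=-\alpha_4\alpha_5\alpha_6,$$
where indices in $\{1,2,3\}$ are read cyclically.

Identify a mixed strategy with the probability $\pi$ of action $1$. Let $h$ be $\eta_t/2$ times the payoff of action $1$ minus that of action $0$. In this coordinate, the gradient step of (GW) clips $\pi+h$ to $[0,1]$, and the move toward the baseline has length at most $|h|/3$. In particular,
$$\pi+h\in[0,1]\quad\Longrightarrow\quad\pi^{\rm new}=\pi+\kappa h\ \text{ for some }\kappa\in[2/3,4/3].\tag{D.1}$$
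Start players $4,5,6$ at $1/2$ and players $1,2,3$ at $(3/4,1/4,1/2)$, with $z_1=x_1$.

*Step 1: The stakes vanish slowly.* By symmetry, players $4,5,6$ always use the same probability $c_t$. Put $\theta_t=\eta_tc_t/2$. By (D.1) and induction,
$$c_{t+1}=c_t(1-\kappa_t\theta_t),\qquad 0<\theta_t\le\tfrac14 .$$
If $c_t$ had a positive limit, then $\sum_t\theta_t=\infty$, and the recursion would force $c_t\to0$. So $c_t\to0$, and the recursion now forces $\sum_t\theta_t=\infty$.

The payoffs of players $1,2,3$ in round $t$ are $O(c_t)$. Hence $\operatorname{Reg}_i(T)/T\to0$ for each of them. It remains to show that $\xi_t=(\pi_{i,t}-\frac12)_{i=1}^3$ does not converge. For these players, $h_{i,t}=-\theta_t\xi_{i-1,t}$.

*Step 2: The vector $\xi_t$ always has a positive and a negative coordinate.* This holds initially. If it holds at time $t$, some $i$ has $\xi_{i-1,t}>0\ge\xi_{i,t}$, and then $-1/8\le h_{i,t}<0$. If the step is not clipped, (D.1) gives $\xi_{i,t+1}<0$. If it is clipped, then $\xi_{i,t+1}\le-\frac12+\frac1{24}<0$. The symmetric argument produces a positive coordinate.

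*Step 3: A limit would have to be zero.* Suppose that $\xi_t\to\bar\xi$. If $\bar\xi_{i-1}\ne0$, then $\bar\xi_i=-\frac12\operatorname{sign}\bar\xi_{i-1}$. Otherwise (D.1) would eventually apply to player $i$, whose steps would have a fixed sign and an infinite sum. Going around the three players reverses the sign of $\bar\xi_{i-1}$, which is impossible. So $\bar\xi=0$, and for all large $t$,
$$\xi_{i,t+1}=\xi_{i,t}-\kappa_{i,t}\theta_t\xi_{i-1,t},\qquad\kappa_{i,t}\in[2/3,4/3].\tag{D.2}$$

*Step 4: The limit cannot be zero.* Let
$$F(\xi)=\xi_1\xi_2+\xi_2\xi_3+\xi_3\xi_1,\qquad R=\|\xi\|^2+F(\xi),\qquad\sigma=\xi_1+\xi_2+\xi_3.$$
Since $\sigma^2=\|\xi\|^2+2F$, we have $\|\xi\|^2\le2R$. Direct calculation gives $\|\nabla F\|^2=2R$ and $\sum_i\xi_{i-1}\partial_iF=R$. Using (D.2) and the bound $F(w)\le\|w\|^2$, we obtain
$$F(\xi_{t+1})-F(\xi_t)\le-\theta_tR_t+\tfrac13\theta_t\|\xi_t\|\sqrt{2R_t}+\tfrac{16}9\theta_t^2\|\xi_t\|^2\le-\theta_tR_t\big(\tfrac13-4\theta_t\big).$$
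By Step 2, $R_t>0$. Thus $F(\xi_t)$ is eventually strictly decreasing. As it tends to zero, it is eventually positive, which means that $|\sigma_t|>\|\xi_t\|$.

By (D.2), $|\sigma_{t+1}-\sigma_t|\le\frac43\sqrt3\,\theta_t\|\xi_t\|<\|\xi_t\|$. So $\sigma_t$ eventually has a fixed sign, say positive; the other case is symmetric. The inequality $\sigma_t>\|\xi_t\|$ forces two coordinates to be positive, and by Step 2 the third is negative.

The negative coordinate has a positive predecessor, so (D.2) decreases it. The same coordinate therefore stays negative and decreases forever. This contradicts $\xi_t\to0$. Hence the strategy of at least one of players $1,2,3$ does not converge. ∎
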